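\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\hat{\mathcal{M}}}
\newcommand{\vol}{\mathcal{O}}
\newcommand{\volh}{\hat{\mathcal{O}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\seeds}{\mathcal{S}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\lfs}{lfs}

\title{A Short Proof of the VoroCrust Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the approximation of a smoothly bounded volume by unclipped Voronoi cells. The VoroCrust algorithm covers the bounding surface with balls centered at an $\epsilon$-sample and places Voronoi seeds at the corners of their union. Abdelkader et al.\ proved that, for a sparse sample with $\epsilon\le 1/500$, the resulting mesh is ambient isotopic to the volume and its boundary has error less than $30.52\,\epsilon^2$ times the local feature size. We give a short, elementary proof. Sliding a point along a circle shows that an inscribed ball touching both sides of the union touches a seed on each side. A single reflection then bounds the error, and convexity gives the topology. The proof needs neither sparsity nor general position, applies for all $\epsilon\le 1/14$, and lowers the constant to $8.13$ in the original range of $\epsilon$.
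\end{abstract}

\section{Introduction}

Voronoi meshes are useful in numerical simulation because their cells are convex and their facets are orthogonal to the dual edges. The difficulty is to make them follow a curved boundary, since clipping a cell against the boundary can destroy its convexity. The VoroCrust algorithm of Abdelkader, Bajaj, Ebeida, Mahmoud, Mitchell, Owens and Rushdi~\cite{VC} avoids clipping by placing seeds on both sides of the surface. Their main theorem~\cite[Theorem~13]{VC} says that the facets between the two sides form a surface that is quadratically close to the input, projects onto it homeomorphically, and is ambient isotopic to it.

Their proof works with the triangles dual to the seeds. It takes the topology of the union of balls from Chazal and Lieutier~\cite{CL}, shows that each ball exposes two disks, and confines the reconstruction to the weighted $\alpha$-shape by a case analysis on spheres. It bounds the circumradii of the triangles using sparsity and an estimate from sliver exudation~\cite{exudation}, and goes on to bound their normals. A bound on the elevation of the seeds gives monotonicity of distances along surface normals, and a criterion of Chazal and Cohen-Steiner~\cite{CCS} supplies the isotopy. We know of no other proof. The subsequent paper on the practical algorithm~\cite{VC2} refers to~\cite{VC} for these guarantees, and the recent sampling bounds of Shewchuk~\cite{Shewchuk} and Khoury~\cite{Khoury} concern a different reconstruction, the restricted Delaunay triangulation.

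The work closest to our approach is that of Attali and Montanvert~\cite{AM} and of Amenta and Kolluri~\cite{AK}, who describe the medial axis of a union of balls through the Voronoi diagram of its corners. It is noted in~\cite{VC} that this description could replace the case analysis. Our Lemma~\ref{lem:contact} is a small piece of the same phenomenon, which we prove directly. Comparing inner and outer sites along a surface normal is an idea used both for the power crust~\cite{ACK} and in~\cite{VC}. Our reflection step is in the spirit of Alexandrov's moving planes~\cite{Alexandrov}, and building an isotopy by pushing along normals is standard; see~\cite{APR}.

In this paper, we prove the theorem without looking at any triangles. On each surface normal we find a point equidistant from the two sides of the union of balls. We show that this point belongs to the reconstruction, that it is close to the surface, and that the reconstruction has no other points. None of the results above is used. We begin by recalling the algorithm.

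\subsection*{The abstract VoroCrust algorithm}
\begin{enumerate}
\item The input is a finite $\epsilon$-sample $\mathcal{P}$ of the boundary $\M$ of a volume $\vol$.
\item Center at each $p_i\in\mathcal{P}$ a closed ball $B_i$ of radius $r_i=\delta\lfs(p_i)$, where $\delta=2\epsilon$. Put $\U=\bigcup_i B_i$.
\item Use the corners of $\U$ as seeds. Those outside $\vol$ form $\seeds^\up$ and those inside form $\seeds^\dn$.
\item If desired, add any finite set of seeds $\seeds^{\dn\dn}\subset\vol\setminus\U$.
\item Return the union $\volh$ of the Voronoi cells of $\seeds^\dn\cup\seeds^{\dn\dn}$, and its boundary $\Mh$.
\end{enumerate}

For $\epsilon\le1/14$, we prove that one ambient isotopy carries $\M$ to $\Mh$ and the closure of $\vol$ to $\volh$, and that the two surfaces are within $8\epsilon^2/(1-4\epsilon)^2$ times the local feature size of each other. The proof of the theorem in~\cite{VC} involves only $\seeds^\up$ and $\seeds^\dn$. Ours also covers the optional seeds, which we keep outside $\U$ as in~\cite{VC2}. Some such restriction is necessary, because the cell of a seed placed just beneath $\M$ would protrude by a distance of order $\epsilon$ times the local feature size.

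Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:seeds} finds seeds on inscribed balls, assuming only that the sample balls cover the surface. Section~\ref{sec:approx} brings in the sampling condition and proves the theorem. Section~\ref{sec:concl} closes with remarks on its scope.

\section{Preliminaries}\label{sec:prelim}

We write $|y-z|$ for Euclidean distance, $\mathbf{d}(y,X)$ for the distance from a point to a set, and $\mathbb{B}(c,r)$ for the \emph{open} ball with center $c$ and radius $r$.

\subsection{Sampling and approximation}

The volume $\vol\subset\R^3$ is bounded and open, and lies on one side of its boundary $\M$, a closed smooth surface. Let $n_x$ be the outward unit normal at $x\in\M$, and let $\pi(y)$ be the point of $\M$ closest to $y$ when that point is unique. The \emph{medial axis} is the closure of the set where it is not unique. The \emph{local feature size} $\lfs(x)$ is the distance from $x\in\M$ to the medial axis; it is positive and $1$-Lipschitz. A set $\mathcal{P}\subset\M$ is an \emph{$\epsilon$-sample} if each $x\in\M$ has a point of $\mathcal{P}$ within distance $\epsilon\lfs(x)$.

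We use one further standard property of $\lfs$~\cite{AB,Dey}: the two \emph{tangent balls}
\[
T_x^\up=\mathbb{B}\big(x+\lfs(x)n_x,\ \lfs(x)\big),\qquad
T_x^\dn=\mathbb{B}\big(x-\lfs(x)n_x,\ \lfs(x)\big)
\]
are disjoint from $\M$. The reason is that an empty ball tangent at $x$ can be enlarged until its center reaches the medial axis. Thus $T_x^\up$ lies outside $\vol$ and $T_x^\dn$ lies inside. Also, if we put
\[
\Phi(x,u)=x+u\lfs(x)\,n_x ,
\]
then $x$ is the unique closest point of $\M$ to $\Phi(x,u)$ whenever $|u|<1$.

An \emph{ambient isotopy} is a continuous family of homeomorphisms $F_\lambda$ of $\R^3$, $0\le\lambda\le1$, with $F_0$ the identity. It \emph{carries} a set $X$ to $F_1(X)$.

\subsection{Unions of balls}

A point is \emph{covered} if it is interior to some $B_i$. The uncovered points form a closed set $W$, which we split into an upper part $W^\up=W\setminus\vol$ and a lower part $W^\dn=W\cap\vol$.

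As in~\cite{VC}, a \emph{corner} is an uncovered point $z$ that lies on three spheres $\partial B_i,\partial B_j,\partial B_k$ having exactly two common points. Equivalently, $z$ is uncovered and lies on three sample spheres whose normals at $z$ are linearly independent; the second common point is the mirror image of $z$ in the plane of the three centers. Hence, at an uncovered point that is not a corner, \emph{some direction is tangent to all the sample spheres through that point}.

\subsection{Voronoi cells}

We call the seeds in $\seeds^\up$ \emph{outer} and those in $\seeds^\dn\cup\seeds^{\dn\dn}$ \emph{inner}. There are finitely many seeds, and all are uncovered. The \emph{cell} of a seed consists of the points for which it is a nearest seed. The cells are convex polyhedra tiling space, so $\Mh=\partial\volh$ is the union of the facets between inner and outer cells. A point lies on $\Mh$ exactly when its nearest seeds include an inner one and an outer one.

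\section{Seed placement and inscribed balls}\label{sec:seeds}

In this section we assume only that every point of $\M$ is covered. Then $W^\up$ and $W^\dn$ are disjoint closed sets, and an arc in $W$ stays in one of them. We need a familiar property of circles.

\begin{observation}[Tangent circles]\label{obs:circle}
If a circle or line $\gamma$ is tangent to a sphere at $z$, then $\gamma\setminus\{z\}$ lies entirely inside, entirely on, or entirely outside the sphere.
\end{observation}
\begin{proof}
Take $z$ as the origin, let $v$ be the unit tangent of $\gamma$ there, and let $c\perp v$ be the center of the sphere. For some unit vector $e\perp v$ and some $\kappa\in\R$, the curve $\gamma$ is given in the span of $v$ and $e$ by $2\langle y,e\rangle=\kappa|y|^2$. On $\gamma$ we therefore have $|y-c|^2-|c|^2=(1-\kappa\langle c,e\rangle)\,|y|^2$, whose sign is constant for $y\ne0$.
\end{proof}

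The next lemma is the only place where the definition of a corner matters.

\begin{lemma}[Two-sided contact]\label{lem:contact}
Let $D$ be an open ball disjoint from $W$. If $\partial D$ meets both $W^\up$ and $W^\dn$, then it meets both $\seeds^\up$ and $\seeds^\dn$.
\end{lemma}
\begin{proof}
By compactness, choose $z\in\partial D\cap W^\up$ and $z'\in\partial D\cap W^\dn$ with $|z-z'|$ as small as possible. We show that $z$ is a corner; the same argument applies to $z'$.

Suppose it is not, and let $v$ be a direction tangent at $z$ to all the sample spheres through $z$. Let $\gamma$ be the circle or line through $z$ and $z'$ that has direction $v$ at $z$. Since $z'$ is uncovered, Observation~\ref{obs:circle} shows that $\gamma$ misses the interior of each sample ball whose boundary contains $z$. The finitely many other sample balls are at positive distance from $z$. So some open arc $\gamma_0\subset\gamma$ around $z$ is uncovered, and hence lies in $W^\up$.

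In particular $\gamma_0$ does not enter $D$, so $\gamma$ is tangent to $\partial D$ at $z$. As $\gamma$ also passes through $z'\in\partial D$, Observation~\ref{obs:circle} shows that $\gamma$ is a circle on $\partial D$. Thus $\gamma_0\subset\partial D\cap W^\up$. But moving $z$ slightly along a shortest arc of $\gamma$ toward $z'$ decreases $|z-z'|$, contrary to the choice of the pair.
\end{proof}

\section{Sampling conditions and approximation guarantees}\label{sec:approx}

From now on $\mathcal{P}$ is an $\epsilon$-sample with $0<\epsilon\le1/14$, and $\delta=2\epsilon$. Put
\[
a=\epsilon(1-2\epsilon),\qquad b=\frac{\delta}{1-2\delta},
\qquad\text{so that}\qquad
a\ge\tfrac67\epsilon,\qquad b\le\tfrac{14}{5}\epsilon\le\tfrac15 .
\]
These are the lower and upper bounds on the thickness of $\U$ that~\cite{VC} obtains from~\cite{CL}. What we need about them follows from the triangle inequality. The first claim shows, in particular, that the assumption of Section~\ref{sec:seeds} holds.

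\begin{claim}\label{clm:cover}
For each $w\in\M$, every point of $\mathbb{B}(w,a\lfs(w))$ is covered.
\end{claim}
\begin{proof}
Choose $p_i$ with $|w-p_i|\le\epsilon\lfs(w)$. Then $r_i\ge2\epsilon(1-\epsilon)\lfs(w)\ge|w-p_i|+a\lfs(w)$.
\end{proof}

For the next two lemmas, fix $x\in\M$. Translate and scale so that $x=0$ and $\lfs(x)=1$, write $n=n_x$, and let $K$ be the closed ball of radius $b$ about $x$.

\begin{lemma}[Near a surface point]\label{lem:local}
The following hold.
\begin{enumerate}
\item[(1)] If $B_i$ meets $K$, then $r_i\le b$ and $|\langle p_i,n\rangle|\le2b^2$.
\item[(2)] $bn\in W^\up$ and $-bn\in W^\dn$.
\item[(3)] $K\cap W^\up\subset T_x^\up$ and $K\cap W^\dn\subset T_x^\dn$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $|p_i|\le b+r_i$, so $r_i\le\delta(1+b+r_i)$. This gives $r_i\le\delta(1+b)/(1-\delta)=b$ and $|p_i|\le2b$. Since $p_i$ is in neither tangent ball, $|p_i\pm n|\ge1$, and so $2|\langle p_i,n\rangle|\le|p_i|^2\le4b^2$.

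(2) The points $\pm bn$ lie in $K$ and are at distance $b$ from $\M$. By (1), no sample ball covers them. The first is outside $\vol$ and the second is inside.

(3) It suffices to show that a point $z\in K$ lying in neither tangent ball is covered. The numbers $|z-n|^2$ and $|z+n|^2$ are both at least $1$ and sum to $2+2|z|^2$. Each is therefore at most $1+2b^2<(1+b^2)^2$. So $\mathbb{B}(z,b^2)$ meets both tangent balls, and must contain a point $w\in\M$. Now $\lfs(w)\ge1-b-b^2>3/4$, whence
\[
|z-w|<b^2\le\tfrac{14}{25}\epsilon<\tfrac67\cdot\tfrac34\,\epsilon<a\lfs(w).
\]
By Claim~\ref{clm:cover}, $z$ is covered.
\end{proof}

We now find a point of the reconstruction on the normal at $x$, and bound its height by a reflection.

\begin{lemma}[Crossing point]\label{lem:cross}
There is a point $q=tn$ with $|t|\le2b^2$ whose nearest seeds include some $s^\up\in\seeds^\up\cap T_x^\up$ and some $s^\dn\in\seeds^\dn\cap T_x^\dn$, and include no point of $\seeds^{\dn\dn}$.
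\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(2) and the intermediate value theorem, some point $q=tn$ with $|t|<b$ satisfies $\mathbf{d}(q,W^\up)=\mathbf{d}(q,W^\dn)$. Call this distance $\rho$. It is positive because the two sets are closed and disjoint, and it is at most $b-|t|$ because $\pm bn\in W$. So $D=\mathbb{B}(q,\rho)$ is disjoint from $W$, and its closure lies in $K\cap\U$.

Lemma~\ref{lem:contact} provides $s^\up\in\seeds^\up$ and $s^\dn\in\seeds^\dn$ on $\partial D$. They are nearest seeds of $q$, since all seeds lie in $W$, and Lemma~\ref{lem:local}(3) puts them in the stated tangent balls. The seeds in $\seeds^{\dn\dn}$ are outside $\U$, so they are farther from $q$.

Suppose that $t>2b^2$, and let $H$ be the plane $\langle y,n\rangle=2b^2$. Then $q$ is strictly above $H$, while $s^\dn\in T_x^\dn$ is strictly below it. The mirror image $s^*$ of $s^\dn$ in $H$ is thus strictly closer to $q$ than $s^\dn$ is. Hence $s^*\in D$, so $s^*$ is interior to some $B_i$, and this ball meets $K$. By Lemma~\ref{lem:local}(1), $p_i$ is on or below $H$. Therefore
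\[
|p_i-s^\dn|\le|p_i-s^*|<r_i,
\]
which is impossible because $s^\dn$ is uncovered. Reflecting $s^\up$ in the plane $\langle y,n\rangle=-2b^2$ excludes $t<-2b^2$ in the same way.
\end{proof}

Return to the original coordinates. For each $x\in\M$, choose a point $q_x=\Phi(x,t(x))$ as in Lemma~\ref{lem:cross}. Then $q_x\in\Mh$ and $|t(x)|\le2b^2<1/2$. The next lemma classifies all other points of space, however far they are from the surface.

\begin{lemma}[Separation]\label{lem:sep}
Let $y\in\R^3$, let $x$ be any closest point of $\M$ to $y$, and write $y=\Phi(x,u)$. If $u>t(x)$, all nearest seeds of $y$ are outer. If $u<t(x)$, they are all inner.
\end{lemma}
\begin{proof}
Suppose $u>t(x)$. Put $c=\Phi(x,\max\{u,1\})$ and $T=\mathbb{B}(c,|c-x|)$. The ball $T$ is either $T_x^\up$ or $\mathbb{B}(y,\mathbf{d}(y,\M))$. In both cases it contains $T_x^\up$ and misses $\M$, so it lies outside $\vol$. Thus $T$ contains the seed $s^\up$ of Lemma~\ref{lem:cross} and no inner seed.

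For an inner seed $s$, the affine function $z\mapsto|z-s|^2-|z-s^\up|^2$ is therefore positive at $c$. It is nonnegative at $q_x$, where $s^\up$ is a nearest seed. So it is positive on the half-open segment $(q_x,c]$, which contains $y$, and $s$ is not a nearest seed of $y$. If $u<t(x)$, use $c=\Phi(x,\min\{u,-1\})$ and $s^\dn$, and exchange the two sides.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathcal{P}$ be a finite $\epsilon$-sample of $\M$ with $\epsilon\le1/14$, let $\delta=2\epsilon$, and put $h=8/(1-4\epsilon)^2$.
\begin{enumerate}
\item[(1)] If $q\in\Mh$ and $x$ is its closest point on $\M$, or if $x\in\M$ and $q$ is a closest point to it on $\Mh$, then $|x-q|\le h\,\epsilon^2\lfs(x)$. Here $h\le15.68$; for $\epsilon\le1/500$ we have $h<8.13$ and $h\epsilon^2<0.00004$.
\item[(2)] The surface $\Mh$ is the union of the facets between $\seeds^\up$ and $\seeds^\dn$, and $\pi$ maps it homeomorphically onto $\M$.
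\item[(3)] There is an ambient isotopy that carries $\M$ to $\Mh$ and $\vol\cup\M$ to $\volh$, and hence $\vol$ to the interior of $\volh$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each $q_x$ lies on $\Mh$, and by Lemma~\ref{lem:sep} no other point does. So
\[
\Mh=\{q_x: x\in\M\},\qquad \pi(q_x)=x,\qquad |x-q_x|\le2b^2\lfs(x)=h\,\epsilon^2\lfs(x).
\]
Together with $\mathbf{d}(x,\Mh)\le|x-q_x|$, this proves (1).

By Lemma~\ref{lem:cross}, no cell of $\seeds^{\dn\dn}$ meets $\Mh$, which gives the first assertion of (2). The map $\Phi$ is continuous and injective on the compact set $\M\times[-\frac12,\frac12]$, so it is a homeomorphism from that set onto its image $N$. In these coordinates, the closed set $\Mh\subset N$ is the graph of $t$. A bounded real function with closed graph is continuous. Hence $x\mapsto q_x$ is a homeomorphism from $\M$ to $\Mh$ with inverse $\pi$, proving (2).

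For (3), let $F_\lambda$ be the identity outside $N$, and on $N$ set
\[
F_\lambda\big(\Phi(x,u)\big)=\Phi\big(x,\ u+\lambda\,t(x)(1-2|u|)\big).
\]
Since $|t(x)|<1/2$, this is an increasing bijection of each normal segment that fixes its ends $u=\pm\frac12$. The rest of $N$ is open in $\R^3$ by invariance of domain, so $F_\lambda(y)$ is continuous in $(\lambda,y)$. Each $F_\lambda$ is a continuous bijection equal to the identity off a compact set, and thus a homeomorphism. Clearly $F_0$ is the identity and $F_1(x)=q_x$ for $x\in\M$.

Within $N$, the set $\vol\cup\M$ is given by $u\le0$, and by Lemma~\ref{lem:sep} the set $\volh$ is given by $u\le t(x)$. The map $F_1$ sends the former onto the latter. A point outside $N$, with a closest point $x\in\M$, equals $\Phi(x,u)$ for some $|u|>\frac12$. It belongs to $\vol\cup\M$ exactly when $u<0$, and by Lemma~\ref{lem:sep} the same is true for $\volh$. Hence $F_1(\vol\cup\M)=\volh$.
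\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} contains the approximation theorem of~\cite{VC}, with weaker hypotheses and a smaller error. The proof also identifies the reconstruction as the set of points equidistant from $W^\up$ and $W^\dn$: each $q_x$ is such a point, and each such point lies on $\Mh$ by Lemma~\ref{lem:contact}. This is why slivers in the $\alpha$-shape need no separate treatment.

The dimension played no role. If a corner in $\R^d$, $d\ge2$, is defined as an uncovered point on $d$ sample spheres with linearly independent normals, then the proof applies to closed hypersurfaces with the same constants. For the approximation theorem, this gives the extension to higher dimensions anticipated in~\cite{VC}.

We have not revisited the separate results of~\cite{VC} on the fatness and number of cells, or on the appearance of every sample as a mesh vertex. Their proofs use sparsity, and it would be interesting to know whether inscribed balls can shorten them as well.

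\end{document}
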